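\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,bm,dsfont}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\X}{\mathbb{X}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\uno}{\mathds{1}}
\renewcommand{\d}{\mathrm{d}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\bs}{\mathrm{bs}}
\newcommand{\DM}{\mathcal{DM}^\infty}
\newcommand{\h}{\mathrm{h}}
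\newcommand{\rcd}{\mathsf{RCD}(K,\infty)}
\newcommand{\weakto}{\rightharpoonup}
\newcommand{\Sm}{\mathscr{S}}
\newcommand{\per}{\|D\uno_E\|}
\newcommand{\tr}[1]{(X\cdot\nu_E)^{#1}}
\newcommand{\res}{\mathbin{\vrule height 1.5ex depth 0pt width .12ex\vrule height .12ex depth 0pt width 1.2ex}}

\title{On densities of sets of finite perimeter and Gauss--Green formulas in metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We first prove interior and exterior Gauss--Green formulas for essentially bounded divergence--measure fields on sets of finite perimeter in every complete and separable metric measure space. No curvature, doubling, Poincar\'e or compactness assumption is made, and the integration domains do not depend on the field. We then extend Federer's density theorem to all $\rcd$ spaces: as $t\to0$, the heat flow of a set of finite perimeter tends to $0$, $1/2$ or $1$ outside a set of zero $1$--capacity, and to $1/2$ almost everywhere with respect to the perimeter. It follows that in these spaces the Gauss--Green formulas hold in their exact Euclidean form, with unique normal traces and sharp one--sided bounds. This was known for $\mathsf{RCD}(K,N)$ spaces with $N<\infty$.
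\end{abstract}

\tableofcontents

\section{Introduction}

This paper is about the Gauss--Green formula for essentially bounded divergence--measure fields on a metric measure space $(\X,d,\mu)$ which need not be finite dimensional in any sense.

Let us recall the Euclidean model. If $E\subset\R^n$ is a bounded set of finite perimeter and $E^s$ is the set of its points of Lebesgue density $s$, then by Federer's theorem \cite[Theorem 3.61]{afp} the sets $E^0$, $E^{1/2}$ and $E^1$ cover $\mathscr{H}^{n-1}$--almost all of $\R^n$, and the perimeter measure is $\per=\mathscr{H}^{n-1}\res E^{1/2}$. A bounded field $X$ whose divergence is a finite measure has an interior and an exterior normal trace, for which
\begin{equation}\label{i:GG}
\begin{split}
\div(X)(E^1)&=-\int_{E^{1/2}}\tr-\,\d\per,\\
\div(X)(E^1\cup E^{1/2})&=-\int_{E^{1/2}}\tr+\,\d\per,
\end{split}
\end{equation}
and each trace is controlled by the values of the field on its own side:
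\begin{equation}\label{i:bounds}
|\tr-|\le\||X|\|_{L^\infty(E)},\qquad|\tr+|\le\||X|\|_{L^\infty(E^c)}.
\end{equation}
This theory started with Anzellotti \cite{anz}; for the statement above see \cite{ctz,cp}.

In metric spaces, formulas of this type were obtained for regular balls and regular domains in \cite{mms,bcm}, see also \cite{gm}. General sets of finite perimeter were treated by Buffa, Comi and Miranda \cite{bcm} in locally compact $\rcd$ spaces, by means of the heat flow $\h_t$. Their interior formula \cite[Section 6.2]{bcm} is
\begin{equation}\label{i:bcm}
\div(X)(\widetilde{E^1})=-\int_{\partial E}\frac{\langle X,\nu_E\rangle^-_{\partial E}}{2(1-\widehat{\uno_E})}\,\d\per .
\end{equation}
Here $\widehat{\uno_E}$ is a weak$^*$ limit point of $\h_t\uno_E$ in $L^\infty(\per)$, the set $\widetilde{E^1}$ is a level set of a weak$^*$ limit point in $L^\infty(\|\div(X)\|)$, and the trace is defined through a third weak limit. All three objects may depend on a sequence $t_j\to0$, the domain $\widetilde{E^1}$ may also depend on $X$, and \eqref{i:bounds} is obtained with an extra factor $2$. The weight in \eqref{i:bcm} is removed in \cite[Section 6.5]{bcm} under the hypothesis that $\widehat{\uno_E}\equiv1/2$.

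Bru\`e, Pasqualetto and Semola \cite{bps} later proved \eqref{i:GG} and \eqref{i:bounds} in $\mathsf{RCD}(K,N)$ spaces with $N<\infty$, relying on the blow--up analysis of sets of finite perimeter. For $N=\infty$, Brena and Gigli \cite{bg1} obtained an integration by parts formula for fields with Sobolev regularity, while their results on the fine properties of $BV$ functions again require $N<\infty$. Our aim is to remove the dimension bound, and to see how much survives without the curvature bound as well.

After the preliminaries of Section \ref{s:prel}, we work in Section \ref{s:general} on an arbitrary complete and separable metric measure space. To each set $E$ of finite perimeter we associate two Borel representatives $E_-\subset E_+$ such that, if $\mu(E)<\infty$,
\[
\div(X)(E_\pm)=-\int_\X\tr\pm\,\d\per,\qquad|\tr\pm|\le\||X|\|_{L^\infty(\X)},
\]
for all fields $X$ at once (Theorem \ref{t:GG1}). These sets are canonical, being the smallest and the largest representative of $E$ which satisfy a Leibniz rule with this bound. The proof uses the submodularity of the energy, as in the classical theory of capacities, to build approximations of $\uno_E$ which converge at every point. For the relation between strict and pointwise convergence in doubling spaces with a Poincar\'e inequality we refer to \cite{la}. An example shows that the one--sided bounds \eqref{i:bounds} are false in this generality.

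From Section \ref{s:density} on, $\X$ is an $\rcd$ space, not necessarily locally compact; for instance, it may be a separable Hilbert space with a non--degenerate Gaussian measure. We measure densities with the heat flow, setting
\begin{equation}\label{i:Es}
E^s:=\Big\{x\in\X:\ \lim_{t\to0}\h_t\uno_E(x)=s\Big\}.
\end{equation}
The core of the paper is Theorem \ref{t:density}, which says that $E^0\cup E^{1/2}\cup E^1$ covers $\X$ up to a set of zero $1$--capacity. The idea of defining densities through a semigroup is due to Ambrosio and Figalli \cite{af}. They proved that in a Wiener space the Ornstein--Uhlenbeck flow of $\uno_E$ tends to $1/2$ in $L^2$ of the perimeter measure, and hence almost everywhere along suitable sequences. Their proof goes through finite dimensional sections, which are not available to us. Conversely, we do not treat their setting, where the relevant distance takes infinite values.

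Our argument uses neither blow--ups nor covering theorems. If $E$ is a Euclidean half--space, then at each point $u=\h_t\uno_E$ solves the ordinary differential equation
\begin{equation}\label{i:ode}
\partial_tu=\frac{I(u)I'(u)}{2t},
\end{equation}
where $I$ is the Gaussian isoperimetric function. The equilibria of \eqref{i:ode} are exactly $0$, $1/2$ and $1$. For a general set $E$ we show that the error in \eqref{i:ode} is square summable over all small scales, with a bound which depends only on $K$ and on the perimeter (Proposition \ref{p:square}). The main input is the reverse isoperimetric inequality of Bakry and Ledoux \cite{bl}. Since the heat flow is Lipschitz at scale $\sqrt t$, this integral bound turns into a capacitary one. Thus at quasi every point $\h_t\uno_E$ solves \eqref{i:ode} asymptotically, and it must converge to an equilibrium.

In Section \ref{s:leibniz} we deduce that the heat flow of a bounded $BV$ function $f$ converges quasi everywhere to a precise representative. Consequently, the pairing $\bm Df(X)$ of \cite{bcm} is unique, and the total variation satisfies a Leibniz rule.

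Section \ref{s:GG} completes the picture. We show that the perimeter is concentrated on $E^{1/2}$, so that the hypothesis $\widehat{\uno_E}\equiv1/2$ always holds. We then prove \eqref{i:GG} and \eqref{i:bounds} in every $\rcd$ space (Theorem \ref{t:GG2}). Finally, we represent $\per$ as the restriction to $E^{1/2}$ of a measure which does not depend on $E$.

\section{Preliminaries}\label{s:prel}

In the whole paper $(\X,d)$ is a complete and separable metric space, and $\mu$ is a non--negative Borel measure which is finite on bounded sets. We write $\Lip_b(\X)$ and $\Lip_\bs(\X)$ for the Lipschitz functions which are bounded and boundedly supported, respectively, and $\|\cdot\|_p$ for the norm of $L^p(\X)=L^p(\X,\mu)$. The total variation measure of a finite signed measure $\nu$ is $\|\nu\|$, and $\nu_n\weakto\nu$ denotes convergence in duality with $C_b(\X)$.

We shall use the portmanteau theorem in the following form. Let $\nu_n,\nu$ be finite non--negative measures with $\liminf_n\nu_n(U)\ge\nu(U)$ for all open sets $U$. Then $\liminf_n\int\eta\,\d\nu_n\ge\int\eta\,\d\nu$ for all non--negative $\eta\in C_b(\X)$. If also $\nu_n(\X)\to\nu(\X)$, then $\nu_n\weakto\nu$.

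\subsection{Gradients and vector fields}

We denote by $|D\varphi|$ the minimal $2$--weak upper gradient \cite{ags1}, extended by locality to all Lipschitz functions, and we put
\[
J(\varphi):=\int_\X|D\varphi|\,\d\mu,\qquad\|\varphi\|_{1,1}:=\|\varphi\|_1+J(\varphi).
\]
The function $|D\varphi|$ is at most the asymptotic Lipschitz constant $\Lip_{\rm a}(\varphi)$. It is sublinear and local, and it obeys the chain rule and the weak Leibniz rule. Locality gives
\begin{equation}\label{e:submod}
J(\varphi\vee\psi)+J(\varphi\wedge\psi)=J(\varphi)+J(\psi).
\end{equation}

By $L^\infty(T\X)$ we mean the module of essentially bounded vector fields built on the theory of \cite{gi}, either in the version of \cite{bcm} or in that of \cite{bps,bg1}. In both cases a field $X$ acts on Lipschitz functions by a linear map $\varphi\mapsto\d\varphi(X)$ which obeys the Leibniz rule, and for $f\in L^\infty(\X)$
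\[
|\d\varphi(X)|\le|X||D\varphi|,\qquad\d\varphi(fX)=f\,\d\varphi(X),\qquad|fX|=|f||X|.
\]
We abbreviate $\|X\|_\infty:=\||X|\|_{L^\infty(\X)}$.

\begin{definition}
A field $X\in L^\infty(T\X)$ belongs to $\DM(\X)$ if there is a finite signed Borel measure $\div(X)$ such that
\begin{equation}\label{e:div}
\int_\X\varphi\,\d\div(X)=-\int_\X\d\varphi(X)\,\d\mu\qquad\text{for all }\varphi\in\Lip_\bs(\X).
\end{equation}
For a Borel set $A$ we put
\[
\Sm(A):=\frac12\sup\sum_i\|\div(X_i)\|(A_i),
\]
where $(A_i)$ ranges over the countable Borel partitions of $A$, and $X_i\in\DM(\X)$ with $\|X_i\|_\infty\le1$.
\end{definition}

Thus $\Sm$ is the least Borel measure such that $\|\div(X)\|\le2\|X\|_\infty\Sm$ for all $X\in\DM(\X)$. It will play the role of $\mathscr{H}^{n-1}$.

\subsection{Functions of bounded variation}

For the space $BV(\X)\subset L^1(\X)$, the total variation $\|Df\|$ and their equivalent definitions we refer to \cite{mi,ad,di} and \cite[Section 3]{bcm}. In order to treat a set and its complement together, we work in
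\[
BV_b(\X):=\R+\big(BV(\X)\cap L^\infty(\X)\big),
\]
where adding a constant does not change $\|Df\|$. A Borel set $E$ has \emph{finite perimeter} if $\uno_E\in BV_b(\X)$; that is, if $\uno_E$ or $\uno_{E^c}$ is in $BV(\X)$. We take the following facts from these references; for the last one see also \cite{bg2}.

\begin{itemize}
\item[(B1)] If $f_n\in BV_b(\X)$, $f\in L^\infty(\X)$, $\|f_n-f\|_1\to0$ and $\sup_n\|Df_n\|(\X)<\infty$, then $f\in BV_b(\X)$ and $\|Df\|(U)\le\liminf_n\|Df_n\|(U)$ for all open sets $U$.
\item[(B2)] If $\varphi\in\Lip_b(\X)\cap(\R+L^1(\X))$ and $J(\varphi)<\infty$, then $\varphi\in BV_b(\X)$ and $\|D\varphi\|\le|D\varphi|\mu$.
\item[(B3)] If $f\in BV(\X)$, there are $f_n\in\Lip_\bs(\X)$ such that $\|f_n-f\|_1\to0$ and $\int_\X\Lip_{\rm a}(f_n)\,\d\mu\to\|Df\|(\X)$.
\item[(B4)] If $f\in BV_b(\X)$, then $\{f>s\}$ has finite perimeter for almost every $s\in\R$.
\item[(B5)] If $f\in BV(\X)$, then $\|Df\|(\X)$ is the supremum of $\int_\X f\,\d\div(X)$ over the boundedly supported $X\in\DM(\X)$ with $\|X\|_\infty\le1$ whose divergence has a bounded density with respect to $\mu$.
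\end{itemize}

\begin{definition}
A \emph{recovery sequence} for $f\in BV_b(\X)$ is a uniformly bounded sequence of Lipschitz functions $f_n$ such that $\|f_n-f\|_1\to0$ and $J(f_n)\to\|Df\|(\X)$.
\end{definition}

Recovery sequences exist by (B1)--(B3) and truncation. They can be taken in $\Lip_\bs(\X)$ if $f\in L^1(\X)$, and with values in $[0,1]$ if $0\le f\le1$. By (B1), (B2) and the portmanteau theorem, each of them satisfies
\begin{equation}\label{e:strict}
|Df_n|\mu\weakto\|Df\|.
\end{equation}

\begin{lemma}\label{l:BV}
\begin{enumerate}
\item If $f\in BV_b(\X)$ and $\varphi$ is as in {\rm(B2)}, then $\varphi f\in BV_b(\X)$ and
\begin{equation}\label{e:lipleib}
\|D(\varphi f)\|\le|\varphi|\,\|Df\|+|f||D\varphi|\mu.
\end{equation}
\item Let $(f_n)$ be a recovery sequence for $\uno_E$ with values in $[0,1]$. If $\psi\in C^1([0,1])$ is non--decreasing, $\psi(0)=0$ and $\psi(1)=1$, then $(\psi(f_n))$ is a recovery sequence for $\uno_E$.
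\end{enumerate}
\end{lemma}
\begin{proof}
For point 1, take a recovery sequence $(f_n)$ for $f$. Then $|D(\varphi f_n)|\mu\le(|\varphi||Df_n|+|f_n||D\varphi|)\mu$, and the latter measures converge weakly to the right hand side of \eqref{e:lipleib}. We conclude by (B1) and (B2), testing with non--negative functions in $C_b(\X)$.

For point 2, let $P=\per(\X)$, $L>\max\psi'$ and $\chi(s)=Ls-\psi(s)$. By the chain rule,
\[
J(\psi(f_n))+J(\chi(f_n))=LJ(f_n)\to LP.
\]
Since $\|\psi(f_n)-\uno_E\|_1$ and $\|\chi(f_n)-(L-1)\uno_E\|_1$ tend to $0$, the lower limits of the two terms on the left are at least $P$ and $(L-1)P$. Hence $J(\psi(f_n))\to P$.
\end{proof}

\subsection{The heat flow under a lower Ricci bound}\label{s:heat}

When $\X$ is an $\rcd$ space \cite{ags2,agmr}, we follow the usual convention that $\mu$ has full support. The condition weakens as $K$ decreases, so we may and do assume $K<0$. The letter $C$ denotes constants depending only on $K$. We set
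\begin{equation}\label{e:rho}
\rho(t):=\sqrt{\frac{e^{2Kt}-1}{K}},\qquad\text{so that}\qquad\rho\rho'=1+K\rho^2>0,\qquad2te^{2Kt}\le\rho(t)^2\le2t.
\end{equation}

The heat flow $\h_t=e^{t\Delta}$ is the symmetric Markov semigroup of the Dirichlet form $\int_\X|Df|^2\,\d\mu$ on $W^{1,2}(\X)$. It preserves mass and constants, and it is strongly continuous in $L^1(\X)$ and $L^2(\X)$. By the spectral theorem, $\h_t$ maps $L^2(\X)$ continuously into $W^{1,2}(\X)$, and $t\mapsto\h_tf\in W^{1,2}(\X)$ is smooth on $(0,\infty)$. The curvature bound enters through the following results.

\begin{itemize}
\item[(H1)] There are probability measures $p_{t,x}\ll\mu$, with $p_{t,x}\weakto\delta_x$ as $t\to0$, such that $\h_tf(x)=\int_\X f\,\d p_{t,x}$ is a Lipschitz representative of the heat flow of any $f\in L^\infty(\X)$ \cite{ags2,agmr}. We always use this representative.
\item[(H2)] A function $f\in W^{1,2}(\X)$ with $|Df|\le L$ has an $L$--Lipschitz representative \cite{ags2,agmr}.
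\item[(H3)] If $f\in W^{1,2}(\X)$, then $|D\h_tf|\le e^{-Kt}\h_t|Df|$ $\mu$--almost everywhere \cite{sa}.
\item[(H4)] If $f\in L^2(\X)$ and $0\le f\le1$, then $\rho(t)|D\h_tf|\le I(\h_tf)$ $\mu$--almost everywhere. This is due to \cite{bl} in the smooth case and to \cite[Proposition 3.1]{dm} in $\rcd$ spaces.
\end{itemize}

In (H4), $I=\Phi'\circ\Phi^{-1}$, where $\Phi$ is the standard Gaussian distribution function, and $I(0)=I(1)=0$. The function $I$ is continuous, concave and symmetric about $1/2$. Since $I'(\Phi(z))=-z$, on $(0,1)$ we have
\begin{equation}\label{e:I}
II''=-1,\qquad I\,(1+(I')^2)\le1.
\end{equation}
Moreover $b:=II'$ extends to a continuous function on $[0,1]$, whose zeros are $0$, $1/2$ and $1$.

The next lemma is essentially in \cite[Section 5]{bcm}. We include a proof which does not use local compactness.

\begin{lemma}\label{l:heat}
Let $\X$ be an $\rcd$ space and $f\in BV_b(\X)$. For every bounded Borel function $\eta\ge0$ and every $t>0$,
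\begin{equation}\label{e:BE}
\int_\X\eta|D\h_tf|\,\d\mu\le e^{-Kt}\int_\X\h_t\eta\,\d\|Df\|.
\end{equation}
If $t_n\to0$, then $(\h_{t_n}f)$ is a recovery sequence for $f$. For every $x\in\X$, the map $t\mapsto\h_tf(x)$ is continuous on $(0,\infty)$.
\end{lemma}
\begin{proof}
We may assume $f\in L^1(\X)$. A recovery sequence $(f_n)\subset\Lip_\bs(\X)$ converges in $L^2(\X)$, so $\h_tf_n\to\h_tf$ in $W^{1,2}(\X)$. By (H3), $\int\eta|D\h_tf_n|\,\d\mu\le e^{-Kt}\int\h_t\eta\,|Df_n|\,\d\mu$. Since $\h_t\eta\in C_b(\X)$, Fatou's lemma and \eqref{e:strict} give \eqref{e:BE}. The case $\eta=1$, together with (B1) and (B2), yields the second claim. The last one holds because $t\mapsto\h_tf$ is continuous in $L^2(\X)$, these functions are equi--Lipschitz for $t$ in compact subsets of $(0,\infty)$ by (H2) and (H4), and $\mu$ has full support.
\end{proof}

\section{Gauss--Green formulas in general metric measure spaces}\label{s:general}

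No curvature bound is assumed in this section. We look for a representative of a $BV$ function which can be used in the Leibniz rule for all fields at the same time.

\begin{definition}
Let $f\in BV_b(\X)$. A bounded Borel function $g$ with $g=f$ $\mu$--almost everywhere is an \emph{admissible representative} of $f$ if, for every $X\in\DM(\X)$, we have $fX\in\DM(\X)$ and
\begin{equation}\label{e:adm}
\|\div(fX)-g\div(X)\|\le\|X\|_\infty\|Df\|
\end{equation}
as measures. A Borel set $F$ is \emph{admissible} for $E$ if $\uno_F$ is an admissible representative of $\uno_E$.
\end{definition}

Admissibility is preserved by uniformly bounded pointwise limits. It is also preserved by taking the maximum or the minimum of two representatives $g_1,g_2$, as one sees by restricting \eqref{e:adm} to $\{g_1\ge g_2\}$ and to its complement.

\begin{lemma}\label{l:limit}
Let $X\in\DM(\X)$, and let $(f_n)$ be a recovery sequence for $f\in BV_b(\X)$ which converges in $L^1(\X,\|\div(X)\|)$ to a bounded Borel function $g$. Then $fX\in\DM(\X)$, inequality \eqref{e:adm} holds, and
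\[
\d f_n(X)\mu\weakto\div(fX)-g\div(X).
\]
\end{lemma}
\begin{proof}
We have $|\d f_n(X)|\le\|X\|_\infty|Df_n|$. By \eqref{e:strict} and Prokhorov's theorem, the measures $\d f_n(X)\mu$ are bounded and tight, so each subsequence has a weak limit point $\sigma$. It satisfies $|\int\eta\,\d\sigma|\le\|X\|_\infty\int|\eta|\,\d\|Df\|$ for $\eta\in C_b(\X)$, whence $\|\sigma\|\le\|X\|_\infty\|Df\|$. Testing \eqref{e:div} with $\varphi f_n$, where $\varphi\in\Lip_\bs(\X)$, and passing to the limit, we get
\[
-\int_\X f\,\d\varphi(X)\,\d\mu=\int_\X\varphi g\,\d\div(X)+\int_\X\varphi\,\d\sigma.
\]
Thus $\div(fX)=g\div(X)+\sigma$. This identifies $\sigma$, so the whole sequence converges.
\end{proof}

\begin{proposition}\label{p:adm}
Every $f\in BV_b(\X)$ has an admissible representative, and every set of finite perimeter has an admissible set.
\end{proposition}
\begin{proof}
Let $P=\|Df\|(\X)$. By (B1) and (B2) there are positive numbers $\delta_n\searrow0$ such that, for $\varphi\in\Lip_b(\X)$,
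\begin{equation}\label{e:lower}
\|\varphi-f\|_1\le\delta_n\quad\Longrightarrow\quad J(\varphi)\ge P-2^{-n}.
\end{equation}
Passing to a subsequence, we find a recovery sequence with $J(f_n)\le P+2^{-n}$ and $\sum_{k\ge n}\|f_k-f\|_1\le\delta_n$. For $m\ge n$ let $g_{n,m}:=f_n\vee\dots\vee f_m$, so that $\|g_{n,m}-f\|_1\le\delta_n$. If $m>n$, the same bound holds for $f_n\wedge g_{n+1,m}$, and \eqref{e:submod} and \eqref{e:lower} give
\[
J(g_{n,m})=J(g_{n+1,m})+J(f_n)-J(f_n\wedge g_{n+1,m})\le J(g_{n+1,m})+2^{1-n}.
\]
By iteration, $J(g_{n,m})\le P+2^{2-n}$. Hence $(g_{n,m(n)})$ is a recovery sequence for every choice of $m(n)\ge n$.

Now set
\[
g:=\limsup_nf_n=\lim_n\lim_mg_{n,m},
\]
where both limits on the right exist at every point. We have $g=f$ $\mu$--almost everywhere, since $\sum_k\|f_k-f\|_1<\infty$. Given $X\in\DM(\X)$, by dominated convergence we can choose $m(n)$ so that $g_{n,m(n)}\to g$ in $L^1(\X,\|\div(X)\|)$. Lemma \ref{l:limit} gives \eqref{e:adm}. As $g$ does not depend on $X$, it is admissible.

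If $f=\uno_E$, we take $0\le f_n\le1$. For each integer $j\ge1$, the powers $(g_{n,m(n)})^j$ form a recovery sequence by Lemma \ref{l:BV}, so $g^j$ is admissible too. Letting $j\to\infty$, we see that the set $\{g=1\}$ is admissible.
\end{proof}

\begin{theorem}[Gauss--Green formulas I]\label{t:GG1}
Let $E\subset\X$ have finite perimeter. There are Borel sets $E_-\subset E_+$ with $\mu(E\Delta E_\pm)=0$ and the following properties.
\begin{enumerate}
\item For every $X\in\DM(\X)$ we have $\uno_EX\in\DM(\X)$, and there are unique functions $\tr\pm\in L^\infty(\X,\per)$ such that
\begin{equation}\label{e:leibE}
\div(\uno_EX)=\uno_{E_\pm}\div(X)+\tr\pm\per.
\end{equation}
They satisfy $|\tr\pm|\le\|X\|_\infty$.
\item If $X\in\DM(\X)$, $\varphi\in\Lip_b(\X)$ and $\int_E(|\varphi|+|D\varphi|)\,\d\mu<\infty$, then
\begin{equation}\label{e:IBP}
\int_{E_\pm}\varphi\,\d\div(X)+\int_E\d\varphi(X)\,\d\mu=-\int_\X\varphi\,\tr\pm\,\d\per.
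\end{equation}
\item A Borel set $F$ with $\mu(E\Delta F)=0$ is admissible for $E$ if and only if $\Sm(E_-\setminus F)=\Sm(F\setminus E_+)=0$.
\end{enumerate}
These properties determine $E_-$ and $E_+$ up to $\Sm$--negligible sets.
\end{theorem}
\begin{proof}
The family of admissible sets is not empty, and it is closed under countable unions and intersections. Hence $F\mapsto\per(F)$ attains on it a minimum at some $E_-$ and a maximum at some $E_+$. Replacing these sets by their intersection and union, we have $E_-\subset E_+$. Point 1 follows from \eqref{e:adm} and the Radon--Nikod\'ym theorem.

For point 2, test \eqref{e:leibE} with $\eta_R\varphi$, where $\eta_R=(1-\dist(\cdot,B_R(x_0)))^+$, and let $R\to\infty$. The term containing $\d\eta_R$ is at most $\|X\|_\infty\int_{E\setminus B_R(x_0)}|\varphi|\,\d\mu$, and the others pass to the limit by dominated convergence.

If $F$ and $F'$ are admissible, comparing the two inequalities \eqref{e:adm} we find
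\[
\Sm\res(F\Delta F')\le\per.
\]
Since $F\cup E_+$ and $F\cap E_-$ are admissible, the sets $F\setminus E_+$ and $E_-\setminus F$ are $\per$--negligible, and therefore $\Sm$--negligible. Conversely, if these two sets are $\Sm$--negligible, then $\Sm$--almost everywhere $\uno_F$ equals $\uno_{E_+}$ on $F$ and $\uno_{E_-}$ on $F^c$, so that $F$ is admissible. This proves point 3. Uniqueness follows from points 1 and 3.
\end{proof}

\begin{remark}\label{r:example}
The one--sided bounds \eqref{i:bounds} may fail for every choice of the domain, even in a doubling space with a Poincar\'e inequality. Let $\X=[-1,1]$, $E=(0,1]$ and $\mu=(\uno_{E^c}+M\uno_E)\mathscr{L}^1$ with $M>1$. Then $\per=\delta_0$, the optimal approximations being ramps to the left of $0$. For $X=(\alpha\uno_{E^c}+\beta\uno_E)\partial_x$ we have
\[
\div(X)(\{0\})=M\beta-\alpha,\qquad\div(\uno_EX)(\{0\})=M\beta.
\]
If \eqref{e:leibE} holds with a set $F$ in place of $E_\pm$, the trace equals $\alpha$ when $0\in F$, and $M\beta$ when $0\notin F$. In neither case is it bounded by $|\beta|=\||X|\|_{L^\infty(E)}$ for all $\alpha,\beta$.
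\end{remark}

\section{Densities of sets of finite perimeter in $\rcd$ spaces}\label{s:density}

In the rest of the paper $\X$ is an $\rcd$ space, with the conventions of Section \ref{s:heat}.

\subsection{Polar sets}

\begin{definition}
A set $N\subset\X$ is \emph{polar} if there are non--negative $\varphi_k\in\Lip_b(\X)$ such that $\sum_k\|\varphi_k\|_{1,1}<\infty$ and $\sum_k\varphi_k=\infty$ on $N$. A property holds \emph{quasi everywhere} if it holds outside a polar set.
\end{definition}

A countable union of polar sets is polar, as one sees by rescaling the $j$--th family so that its norms add up to at most $2^{-j}$. A polar set has zero $1$--capacity: the functions $1\wedge\eps\sum_k\varphi_k$ equal $1$ near it, and their $W^{1,1}$ norms vanish with $\eps$. We only need the following consequence of the definition; for divergence measures compare \cite[Section 4]{bcm}.

\begin{lemma}\label{l:polar}
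A polar set is contained in a Borel set which is negligible for $\mu$, for $\Sm$, and for $\|Df\|$ for every $f\in BV_b(\X)$.
\end{lemma}
\begin{proof}
The Borel set $N=\{\sum_k\varphi_k=\infty\}$ is clearly $\mu$--negligible. Let $Q\subset N$ be compact. Given $n$, choose $m$ with $\sum_{k\ge m}\|\varphi_k\|_{1,1}\le n^{-2}$, and then, by compactness, $m'$ with $\sum_{k=m}^{m'}\varphi_k\ge1$ on $Q$. The functions
\[
\psi_n:=(1-n\dist(\cdot,Q))^+\Big(1\wedge\sum_{k=m}^{m'}\varphi_k\Big)\in\Lip_\bs(\X)
\]
take values in $[0,1]$, converge pointwise to $\uno_Q$, and satisfy $\|\psi_n\|_{1,1}\le(n+1)/n^2$. Testing \eqref{e:div} with $\psi_n$ gives $\div(X)(Q)=0$ for all $X\in\DM(\X)$. Moreover, by (B1) and \eqref{e:lipleib},
\[
\|Df\|(\X)\le\liminf_n\|D((1-\psi_n)f)\|(\X)\le\|Df\|(\X\setminus Q),
\]
so that $\|Df\|(Q)=0$. We conclude by inner regularity and the Hahn decomposition.
\end{proof}

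\subsection{A square function estimate}

In this subsection $E$ has finite perimeter and finite measure, $P:=\per(\X)$, and $u=u_t:=\h_t\uno_E$ for $t\in(0,1]$. By (H4) and \eqref{e:BE},
\begin{equation}\label{e:basic}
\xi:=I(u)^2-\rho^2|Du|^2\ge0,\qquad\int_\X\frac{|Du|^2}{I(u)}\,\d\mu\le\frac1\rho\int_\X|Du|\,\d\mu\le\frac{CP}{\rho}.
\end{equation}
Both $|Du|$ and $\xi$ vanish almost everywhere on $\{I(u)=0\}$, and all integrands containing one of them as a factor are taken to be zero there. The function $\xi$ is reminiscent of the discrepancy in the theory of phase transitions \cite{il}. We set
\[
V(t):=\int_\X I(u)\,\d\mu,\qquad A(t):=\int_\X|Du|^2\,\d\mu,\qquad B(t):=\int_\X I(u)^2\,\d\mu.
\]
The bound on $V$ below is an integrated form of the local isoperimetric inequality of \cite{bl}, and we derive it from (H4) as in \cite{bbbc}.

\begin{lemma}\label{l:identities}
We have $\rho^2A\le B\le V\le C\rho P$. The functions $V$, $A$ and $B$ are locally absolutely continuous on $(0,1]$, and for almost every $t$
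\begin{gather*}
V'=\int_\X\frac{|Du|^2}{I(u)}\,\d\mu,\qquad A'=-2\int_\X(\Delta u)^2\,\d\mu,\\
\frac{B'}2=\int_\X(1-I'(u)^2)|Du|^2\,\d\mu=\int_\X b(u)\Delta u\,\d\mu.
\end{gather*}
For every $t$, the functions $u_t$ and $b(u_t)$ belong to $L^2(\X)$ and are $1/\rho(t)$--Lipschitz.
\end{lemma}
\begin{proof}
The formula for $A'$ comes from the spectral theorem. Let $F\in C^2([0,1])$ with $F(0)=F'(0)=0$. Then $F'(u)\in W^{1,2}(\X)$ and
\begin{equation}\label{e:chain}
\frac{\d}{\d t}\int_\X F(u)\,\d\mu=\int_\X F'(u)\Delta u\,\d\mu=-\int_\X F''(u)|Du|^2\,\d\mu.
\end{equation}
Since $u_t\to\uno_E$ in $L^2(\X)$, we may integrate from $t=0$. Since mass is preserved, we may then add a linear function to $F$. Thus, for all $F\in C^2([0,1])$ with $F(0)=F(1)=0$,
\begin{equation}\label{e:entropy}
\int_\X F(u_t)\,\d\mu=-\int_0^t\!\int_\X F''(u_s)|Du_s|^2\,\d\mu\,\d s.
\end{equation}

For $0<\eps<1/2$ let $I_\eps(r):=I(\eps+(1-2\eps)r)-I(\eps)$. This function is smooth on $[0,1]$ and vanishes at both endpoints. As $\eps+(1-2\eps)r$ lies between $r$ and $1/2$, we have $|I_\eps'|\le|I'|$ and $0\le-I_\eps''\le1/I$. Integrating from the nearest endpoint, we also get $0\le I_\eps\le I$. By \eqref{e:I}, the function $b_\eps:=I_\eps I_\eps'=(I_\eps^2/2)'$ satisfies
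\[
b_\eps^2\le b^2\le I,\qquad|b_\eps'|\le1+(I')^2\le1/I.
\]
As $\eps\to0$ we have $I_\eps\to I$ and $b_\eps\to b$ on $[0,1]$, while $I_\eps''\to-1/I$ and $b_\eps'\to(I')^2-1$ on $(0,1)$.

Taking $F=I_\eps$ in \eqref{e:entropy}, Fatou's lemma and \eqref{e:basic} give $V(t)\le CP\int_0^t\rho^{-1}\,\d s\le C\rho(t)P$. In particular $b(u)\in L^2(\X)$. The inequalities $\rho^2A\le B\le V$ follow from $\xi\ge0$ and $I\le1$. Dominated convergence now applies to \eqref{e:entropy} with $F=I_\eps$ and with $F=I_\eps^2/2$, and to the second equality in \eqref{e:chain} with $F=I_\eps^2/2$. This proves the statements on $V$ and $B$.

Finally, (H4) gives $|Du|\le1/\rho$ and $|Db_\eps(u)|\le1/\rho$. By (H2), the continuous functions $u$ and $b_\eps(u)$ are $1/\rho$--Lipschitz, and so is the pointwise limit $b(u)$.
\end{proof}

\begin{proposition}\label{p:square}
The function $Z_t:=\Delta u_t-b(u_t)/\rho(t)^2$ satisfies
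\begin{equation}\label{e:square}
\int_0^1\rho(t)\,\|Z_t\|_2^2\,\d t\le CP.
\end{equation}
\end{proposition}
\begin{proof}
We first estimate the defect in (H4), which we measure by
\[
G(t):=\frac1{\rho^3}\int_\X\frac{\xi}{I(u)}\,\d\mu\ge0.
\]
By Lemma \ref{l:identities} and \eqref{e:rho}, for almost every $t$
\[
\Big(\frac V\rho\Big)'=\frac{V'}{\rho}-\frac{V}{\rho^3}-K\frac V\rho=-G+|K|\frac V\rho.
\]
Since $0\le V/\rho\le CP$, it follows that
\begin{equation}\label{e:G}
\int_0^1G\,\d t\le CP.
\end{equation}

Next, using $I(u)^2=\rho^2|Du|^2+\xi$, the formula for $B'$ and the bound $(I')^2\le1/I$, we find
\[
\int_\X b(u)^2\,\d\mu=\rho^2\int_\X I'(u)^2|Du|^2\,\d\mu+\int_\X I'(u)^2\xi\,\d\mu\le\rho^2\Big(A-\frac{B'}2\Big)+\rho^3G.
\]
Expanding the square, we obtain
\begin{align*}
\rho\|Z\|_2^2&=\rho\int_\X(\Delta u)^2\,\d\mu-\frac2\rho\int_\X b(u)\Delta u\,\d\mu+\frac1{\rho^3}\int_\X b(u)^2\,\d\mu\\
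&\le-\frac\rho2A'-\frac3{2\rho}B'+\frac A\rho+G.
\end{align*}
Let $W:=\frac\rho2A+\frac3{2\rho}B$. Since $\rho'>0$ and $B\ge\rho^2A$,
\[
-\frac\rho2A'-\frac3{2\rho}B'=-W'+\rho'\Big(\frac A2-\frac{3B}{2\rho^2}\Big)\le-W'-\rho'A.
\]
By \eqref{e:rho} we have $1/\rho-\rho'=|K|\rho$, and therefore
\[
\rho\|Z\|_2^2\le-W'+|K|\rho A+G.
\]
Lemma \ref{l:identities} gives $0\le W\le CP$ and $\rho A\le CP$. Integrating over $(s,1)$, using \eqref{e:G} and letting $s\to0$, we get \eqref{e:square}.
\end{proof}

\subsection{The three densities}

For $k\ge0$ let $T_k:=[2^{-k-1},2^{-k}]$. Given a continuous function $v:(0,1]\to[0,1]$, we measure its failure to solve $v'=b(v)/\rho^2$ on $T_k$ by
\[
r_k(v):=\sup_{s,t\in T_k}\bigg|v(t)-v(s)-\int_s^t\frac{b(v(\tau))}{\rho(\tau)^2}\,\d\tau\bigg|.
\]

\begin{lemma}\label{l:ode}
If $r_k(v)\to0$ as $k\to\infty$, then $\lim_{t\to0}v(t)$ exists and belongs to $\{0,1/2,1\}$.
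\end{lemma}
\begin{proof}
For $s<t$ let $\lambda(s,t):=\int_s^t\rho^{-2}\,\d\tau\ge\frac12\log(t/s)$. The intervals $T_k$ cut $[s,t]$ into at most $2+\log_2(t/s)\le3(1+\lambda(s,t))$ pieces. Hence for every $\eps>0$ there is $t_\eps>0$ such that
\[
\bigg|v(t)-v(s)-\int_s^t\frac{b(v)}{\rho^2}\,\d\tau\bigg|\le\eps(1+\lambda(s,t))\qquad\text{for }0<s<t<t_\eps.
\]
Let $a<a'$ with $[a,a']\subset(0,1)\setminus\{1/2\}$. There are a sign $\sigma\in\{\pm1\}$ and $c>0$ such that $\sigma b\ge c$ on $[a,a']$. Fix $\eps<\min\{c,a'-a\}$. If $s<t<t_\eps$ and $v([s,t])\subset[a,a']$, then
\begin{equation}\label{e:cross}
\sigma(v(t)-v(s))\ge(c-\eps)\lambda(s,t)-\eps>-(a'-a).
\end{equation}

If $v$ has no limit at $0$, choose $[a,a']$ strictly between its lower and upper limits. By continuity, $v$ crosses $[a,a']$ in both directions at arbitrarily small times, and one of the two directions contradicts \eqref{e:cross}. If $v$ has a limit outside $\{0,1/2,1\}$, choose $[a,a']$ to be a neighbourhood of it. Then \eqref{e:cross} holds for all small $s<t$, and letting $s\to0$ contradicts the boundedness of $v$.
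\end{proof}

Recall the sets $E^s$ defined in \eqref{i:Es}. They are Borel, since $\h_t\uno_E(x)$ is continuous in each variable, and they do not change if $E$ is modified on a $\mu$--negligible set. Clearly $(E^c)^s=E^{1-s}$.

\begin{theorem}\label{t:density}
If $E$ has finite perimeter, then $\X\setminus(E^0\cup E^{1/2}\cup E^1)$ is polar.
\end{theorem}
\begin{proof}
Passing to the complement if necessary, we assume $\mu(E)<\infty$. For $x\in\X$ let $R_k(x):=r_k(v_x)$, where $v_x(t):=u_t(x)$ is continuous by Lemma \ref{l:heat}. By Lemma \ref{l:identities} and \eqref{e:rho}, $R_k$ is a supremum of uniformly bounded $C2^{k/2}$--Lipschitz functions. So it is bounded and $C2^{k/2}$--Lipschitz.

For fixed $s,t\in T_k$ we have, $\mu$--almost everywhere,
\[
u_t-u_s-\int_s^t\frac{b(u_\tau)}{\rho(\tau)^2}\,\d\tau=\int_s^tZ_\tau\,\d\tau.
\]
The supremum defining $R_k$ may be taken over rational $s$ and $t$, so $R_k\le\int_{T_k}|Z_\tau|\,\d\tau$ $\mu$--almost everywhere. By the Cauchy--Schwarz inequality,
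\[
\|R_k\|_2^2\le\int_{T_k}\frac{\d\tau}{\rho}\int_{T_k}\rho\|Z_\tau\|_2^2\,\d\tau\le C2^{-k/2}\int_{T_k}\rho\|Z_\tau\|_2^2\,\d\tau.
\]
Since $|D(R_k^3)|=3R_k^2|DR_k|\le C2^{k/2}R_k^2$, Proposition \ref{p:square} yields
\[
\sum_k\|R_k^3\|_{1,1}\le C\sum_k2^{k/2}\|R_k\|_2^2\le C\int_0^1\rho\|Z_\tau\|_2^2\,\d\tau\le CP.
\]
Thus the set $\{\sum_kR_k^3=\infty\}$ is polar. At every other point $R_k(x)\to0$, and Lemma \ref{l:ode} applies.
\end{proof}

As $\|\h_t\uno_E-\uno_E\|_1\to0$, it follows in particular that
\begin{equation}\label{e:ae}
\mu(E\Delta E^1)=\mu(E^{1/2})=0.
\end{equation}

\section{Precise representatives and Leibniz rules}\label{s:leibniz}

We define the \emph{precise representative} of $f\in BV_b(\X)$ as the bounded Borel function $\bar f:=\limsup_{t\to0}\h_tf$.

\begin{proposition}\label{p:precise}
Let $f\in BV_b(\X)$. For quasi every $x$ there are real numbers $f^\wedge(x)\le f^\vee(x)$ such that
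\[
f_\#p_{t,x}\weakto\tfrac12\big(\delta_{f^\wedge(x)}+\delta_{f^\vee(x)}\big)\qquad\text{as }t\to0.
\]
In particular, $\h_tf\to\bar f=(f^\wedge+f^\vee)/2$ quasi everywhere.
\end{proposition}
\begin{proof}
By (B4) there is a countable dense set $S\subset\R$ such that $\{f>s\}$ has finite perimeter for all $s\in S$. By Theorem \ref{t:density}, for $x$ outside a single polar set the limit $\theta(s):=\lim_{t\to0}p_{t,x}(\{f>s\})$ exists for all $s\in S$ and lies in $\{0,1/2,1\}$. The function $\theta$ is non--increasing, equals $1$ for $s<-\|f\|_\infty$, and equals $0$ for $s>\|f\|_\infty$. Put $f^\wedge(x):=\sup\{\theta=1\}$ and $f^\vee(x):=\inf\{\theta=0\}$. Then the distribution functions of $f_\#p_{t,x}$ converge on a dense set to that of the claimed limit. All these measures live in a fixed bounded interval, so their means $\h_tf(x)$ converge as well.
\end{proof}

We can now remove the subsequences, and the local compactness, from the Leibniz rule of \cite[Section 5]{bcm}.

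\begin{theorem}\label{t:leibniz}
Let $X\in\DM(\X)$ and $f\in BV_b(\X)$. As $t\to0$, the measures $\d\h_tf(X)\mu$ converge weakly to a measure $\bm Df(X)$, and
\begin{equation}\label{e:leibniz}
\div(fX)=\bar f\div(X)+\bm Df(X),\qquad\|\bm Df(X)\|\le\|X\|_\infty\|Df\|.
\end{equation}
\end{theorem}
\begin{proof}
For any $t_n\to0$, $(\h_{t_n}f)$ is a recovery sequence. It converges to $\bar f$ $\|\div(X)\|$--almost everywhere, by Proposition \ref{p:precise} and Lemma \ref{l:polar}. We conclude by Lemma \ref{l:limit}.
\end{proof}

For $N<\infty$, the next inequality follows from the Leibniz rule of \cite{bg1}.

\begin{proposition}\label{p:product}
If $f,g\in BV_b(\X)$ are non--negative, then $fg\in BV_b(\X)$ and
\[
\|D(fg)\|\le\bar f\,\|Dg\|+\bar g\,\|Df\|.
\]
\end{proposition}
\begin{proof}
Let $\eta\in C_b(\X)$ be non--negative. By \eqref{e:lipleib} and \eqref{e:BE},
\[
\int_\X\eta\,\d\|D(g\,\h_tf)\|\le\int_\X\eta\,\h_tf\,\d\|Dg\|+e^{-Kt}\int_\X\h_t(\eta g)\,\d\|Df\|.
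\]
By (H1), at every point $x$
\[
|\h_t(\eta g)(x)-\eta(x)\h_tg(x)|\le\|g\|_\infty\int_\X|\eta-\eta(x)|\,\d p_{t,x}\to0.
\]
Hence, by Proposition \ref{p:precise} and Lemma \ref{l:polar}, the right hand side of the first inequality tends to $\int\eta\bar f\,\d\|Dg\|+\int\eta\bar g\,\d\|Df\|$. Since $\|g\,\h_tf-fg\|_1\to0$, the claim follows from (B1).
\end{proof}

\section{Sharp Gauss--Green formulas in $\rcd$ spaces}\label{s:GG}

\subsection{The perimeter and the points of density $1/2$}

To locate the perimeter measure we apply the product rule to $\uno_E=\uno_E\uno_E$. This idea comes from \cite{af}, and it is used in \cite[Section 6.5]{bcm} to compute the mean value of $\widehat{\uno_E}$.

\begin{theorem}\label{t:half}
Let $E$ have finite perimeter. Then $\h_t\uno_E\to1/2$ $\per$--almost everywhere as $t\to0$. Moreover, a subset of $E^{1/2}$ is $\per$--negligible if and only if it is polar.
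\end{theorem}
\begin{proof}
Let $u_t=\h_t\uno_E$. By Theorem \ref{t:density} and Lemma \ref{l:polar}, the limit $\theta=\lim_{t\to0}u_t$ exists $\per$--almost everywhere. Proposition \ref{p:product}, with $f=g=\uno_E$ and with $f=g=\uno_{E^c}$, gives
\[
\per\le2\theta\per,\qquad\per\le2(1-\theta)\per.
\]
So $\theta=1/2$ $\per$--almost everywhere.

Polar sets are negligible by Lemma \ref{l:polar}. Conversely, let $N\subset E^{1/2}$ be $\per$--negligible. It is enough to show that each set
\[
N_m:=\{x\in N:\ |u_t(x)-1/2|\le1/4\ \text{ for all }t<1/m\}
\]
is polar. Given $\eps>0$, take an open set $U\supset N$ with $\per(U)<\eps$, and write $\uno_U=\sum_i\eta_i$ with non--negative $\eta_i\in\Lip_b(\X)$. The function $w_t:=6u_t(1-u_t)$ satisfies $\|w_t\|_1\le6\|u_t-\uno_E\|_1\to0$ and $|Dw_t|\le6|Du_t|$. Hence, by \eqref{e:strict},
\[
\limsup_{t\to0}\|\eta_iw_t\|_{1,1}\le6\int_\X\eta_i\,\d\per.
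\]
We can therefore choose $t_i<1/m$ with $\sum_i\|\eta_iw_{t_i}\|_{1,1}\le7\eps$, while $\sum_i\eta_iw_{t_i}\ge1$ on $N_m$. Collecting these functions for $\eps=2^{-j}$, $j\ge1$, we see that $N_m$ is polar.
\end{proof}

\subsection{Normal traces and integration by parts}

We now identify the sets $E_\pm$ of Section \ref{s:general}. As in the Euclidean argument of \cite{ctz}, we approach $E$ from inside and from outside by cutting its regularization at the level $1/2$.

\begin{theorem}[Gauss--Green formulas II]\label{t:GG2}
Let $\X$ be an $\rcd$ space and let $E\subset\X$ have finite perimeter. Then Theorem \ref{t:GG1} holds with $E_-=E^1$ and $E_+=E^1\cup E^{1/2}$. Thus, for every $X\in\DM(\X)$ and every $\varphi\in\Lip_b(\X)$ with $\int_E(|\varphi|+|D\varphi|)\,\d\mu<\infty$,
\begin{align*}
\int_{E^1}\varphi\,\d\div(X)+\int_E\d\varphi(X)\,\d\mu&=-\int_{E^{1/2}}\varphi\,\tr-\,\d\per,\\
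\int_{E^1\cup E^{1/2}}\varphi\,\d\div(X)+\int_E\d\varphi(X)\,\d\mu&=-\int_{E^{1/2}}\varphi\,\tr+\,\d\per.
\end{align*}
In particular, \eqref{i:GG} holds if $\mu(E)<\infty$. The traces satisfy, $\per$--almost everywhere,
\begin{equation}\label{e:sharp}
|\tr-|\le\||X|\|_{L^\infty(E)},\qquad|\tr+|\le\||X|\|_{L^\infty(E^c)},
\end{equation}
and their difference is given by
\begin{equation}\label{e:jump}
\div(X)\res E^{1/2}=\big(\tr--\tr+\big)\per.
\end{equation}
Finally, as $t\to0$,
\begin{equation}\label{e:weaktraces}
\begin{split}
2\,\d\h_t\uno_E(\uno_EX)\mu&\weakto\tr-\per,\\
2\,\d\h_t\uno_E(\uno_{E^c}X)\mu&\weakto\tr+\per.
\end{split}
\end{equation}
\end{theorem}
\begin{proof}
Let $f_n=\h_{1/n}\uno_E$ and $\psi(s)=((2s-1)^+)^2$. By Lemmas \ref{l:heat} and \ref{l:BV}, both $\psi(f_n)$ and $1-\psi(1-f_n)$ are recovery sequences for $\uno_E$. By Theorem \ref{t:density} they converge quasi everywhere to the characteristic functions of $E^1$ and of $E^1\cup E^{1/2}$, respectively. These two sets are then admissible, by Lemmas \ref{l:polar} and \ref{l:limit} and by \eqref{e:ae}. By Theorem \ref{t:half}, the first is $\per$--negligible and the second has full $\per$--measure. Hence they can serve as $E_-$ and $E_+$ in the proof of Theorem \ref{t:GG1}, and the integration by parts formulas follow.

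Since $E^0\cup E^{1/2}\cup E^1$ has full $\|\div(X)\|$--measure, the two identities \eqref{e:leibE} can be written as
\begin{equation}\label{e:two}
\begin{split}
\div(\uno_EX)&=\uno_{E^1}\div(X)+\tr-\per,\\
\div(\uno_{E^c}X)&=\uno_{E^0}\div(X)-\tr+\per.
\end{split}
\end{equation}
Restricting them to $E^{1/2}$, we get
\begin{equation}\label{e:restr}
\begin{split}
\div(\uno_EX)\res E^{1/2}&=\tr-\per,\\
\div(\uno_{E^c}X)\res E^{1/2}&=-\tr+\per.
\end{split}
\end{equation}
The sum of these identities is \eqref{e:jump}. They also show that $X$ has the same interior trace as $\uno_EX$, and the same exterior trace as $\uno_{E^c}X$. Both fields belong to $\DM(\X)$, and applying to them the bound in point 1 of Theorem \ref{t:GG1} we obtain \eqref{e:sharp}.

Finally, let $\theta$ be the precise representative of $\uno_E$. We use Theorem \ref{t:leibniz} with $f=\uno_E$ and the fields $\uno_EX$ and $\uno_{E^c}X$. In view of \eqref{e:two},
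\begin{align*}
\bm D\uno_E(\uno_EX)&=(1-\theta)\div(\uno_EX)=\tfrac12\tr-\per,\\
\bm D\uno_E(\uno_{E^c}X)&=-\theta\div(\uno_{E^c}X)=\tfrac12\tr+\per,
\end{align*}
which is \eqref{e:weaktraces}.
\end{proof}

\begin{remark}
The constant $1$ in \eqref{e:sharp} is optimal, as a constant field and a ball in $\R^n$ show, and the curvature bound cannot be dropped, by Remark \ref{r:example}. By \eqref{e:weaktraces}, the traces $\langle X,\nu_E\rangle^\pm_{\partial E}$ of \cite{bcm} coincide with $\tr\pm$ for every sequence $t_j\to0$. In the same way, in \eqref{i:bcm} we always have $\widehat{\uno_E}=1/2$, and $\widetilde{E^1}=E^1$ up to a $\|\div(X)\|$--negligible set.
\end{remark}

\begin{remark}
Suppose that $E$ only has finite perimeter on bounded sets. Given an open ball $U$, apply (B4) to $\eta\uno_E$, where $\eta\in\Lip_\bs(\X)$ equals $1$ on $U$. We obtain a set $F$ of finite perimeter with $F\cap U=E\cap U$. Inside $U$ the two sets have the same perimeter measure and, by (H1), the same densities. Hence Theorems \ref{t:density} and \ref{t:half} hold for $E$, and so do \eqref{e:sharp}, \eqref{e:jump} and the integration by parts formulas for $\varphi\in\Lip_\bs(\X)$.
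\end{remark}

We end with the counterpart of the Euclidean identity $\per=\mathscr{H}^{n-1}\res E^{1/2}$.

\begin{corollary}
If $E$ has finite perimeter, then $\per=\Sm\res E^{1/2}$.
\end{corollary}
\begin{proof}
By \eqref{e:jump} and \eqref{e:sharp} we have $\Sm\res E^{1/2}\le\per$, so it suffices to compare the total masses. We may assume $\mu(E)<\infty$. Let $X$ be as in (B5). Since $\mu(E^{1/2})=0$, its two traces coincide by \eqref{e:jump}. The field $Y=\uno_EX-\uno_{E^c}X$ has $\|Y\|_\infty\le1$, and by \eqref{e:restr}, \eqref{i:GG} and \eqref{e:ae}
\[
\div(Y)(E^{1/2})=2\int_\X\tr-\,\d\per=-2\div(X)(E).
\]
Thus $\Sm(E^{1/2})\ge\div(X)(E)$. Taking the supremum over $X$, we get $\Sm(E^{1/2})\ge\per(\X)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ad} L. Ambrosio and S. Di Marino, \emph{Equivalent definitions of $BV$ space and of total variation on metric measure spaces}, J. Funct. Anal. 266 (2014).

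\bibitem{af} L. Ambrosio and A. Figalli, \emph{Surface measures and convergence of the Ornstein--Uhlenbeck semigroup in Wiener spaces}, Ann. Fac. Sci. Toulouse Math. 20 (2011); arXiv:1009.0189.

\bibitem{afp} L. Ambrosio, N. Fusco and D. Pallara, \emph{Functions of bounded variation and free discontinuity problems}, Oxford University Press, 2000.

\bibitem{agmr} L. Ambrosio, N. Gigli, A. Mondino and T. Rajala, \emph{Riemannian Ricci curvature lower bounds in metric measure spaces with $\sigma$--finite measure}, Trans. Amer. Math. Soc. 367 (2015).

\bibitem{ags1} L. Ambrosio, N. Gigli and G. Savar\'e, \emph{Calculus and heat flow in metric measure spaces and applications to spaces with Ricci bounds from below}, Invent. Math. 195 (2014).

\bibitem{ags2} L. Ambrosio, N. Gigli and G. Savar\'e, \emph{Metric measure spaces with Riemannian Ricci curvature bounded from below}, Duke Math. J. 163 (2014).

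\bibitem{anz} G. Anzellotti, \emph{Pairings between measures and bounded functions and compensated compactness}, Ann. Mat. Pura Appl. 135 (1983).

\bibitem{bbbc} D. Bakry, F. Baudoin, M. Bonnefont and D. Chafa\"i, \emph{On gradient bounds for the heat kernel on the Heisenberg group}, J. Funct. Anal. 255 (2008).

\bibitem{bl} D. Bakry and M. Ledoux, \emph{L\'evy--Gromov's isoperimetric inequality for an infinite dimensional diffusion generator}, Invent. Math. 123 (1996).

\bibitem{bg1} C. Brena and N. Gigli, \emph{Calculus and fine properties of functions of bounded variation on RCD spaces}, J. Geom. Anal. 34 (2024); arXiv:2204.04174.

\bibitem{bg2} C. Brena and N. Gigli, \emph{Local vector measures}, J. Funct. Anal. 286 (2024), 110202.

\bibitem{bps} E. Bru\`e, E. Pasqualetto and D. Semola, \emph{Constancy of the dimension in codimension one and locality of the unit normal on $\mathsf{RCD}(K,N)$ spaces}, Ann. Sc. Norm. Super. Pisa Cl. Sci. 24 (2023), 1765--1816.

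\bibitem{bcm} V. Buffa, G. E. Comi and M. Miranda Jr., \emph{On $BV$ functions and essentially bounded divergence--measure fields in metric spaces}, Rev. Mat. Iberoam. 38 (2022), 883--946; arXiv:1906.07432.

\bibitem{ctz} G.-Q. Chen, M. Torres and W. P. Ziemer, \emph{Gauss--Green theorem for weakly differentiable vector fields, sets of finite perimeter, and balance laws}, Comm. Pure Appl. Math. 62 (2009).

\bibitem{cp} G. E. Comi and K. R. Payne, \emph{On locally essentially bounded divergence measure fields and sets of locally finite perimeter}, Adv. Calc. Var. 13 (2020).

\bibitem{dm} N. De Ponti and A. Mondino, \emph{Sharp Cheeger--Buser type inequalities in $\rcd$ spaces}, J. Geom. Anal. 31 (2021); arXiv:1902.03835.

\bibitem{di} S. Di Marino, \emph{Recent advances on $BV$ and Sobolev spaces in metric measure spaces}, PhD thesis, Scuola Normale Superiore, Pisa, 2014.

\bibitem{gi} N. Gigli, \emph{Nonsmooth differential geometry -- an approach tailored for spaces with Ricci curvature bounded from below}, Mem. Amer. Math. Soc. 251 (2018).

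\bibitem{gm} W. G\'orny and J. M. Maz\'on, \emph{The Anzellotti--Gauss--Green formula and least gradient functions in metric measure spaces}, arXiv:2105.00432.

\bibitem{il} T. Ilmanen, \emph{Convergence of the Allen--Cahn equation to Brakke's motion by mean curvature}, J. Differential Geom. 38 (1993).

\bibitem{la} P. Lahti, \emph{Strict and pointwise convergence of $BV$ functions in metric spaces}, arXiv:1612.06447.

\bibitem{mms} N. Marola, M. Miranda Jr. and N. Shanmugalingam, \emph{Boundary measures, generalized Gauss--Green formulas, and mean value property in metric measure spaces}, Rev. Mat. Iberoam. 31 (2015).

\bibitem{mi} M. Miranda Jr., \emph{Functions of bounded variation on ``good'' metric spaces}, J. Math. Pures Appl. 82 (2003).

\bibitem{sa} G. Savar\'e, \emph{Self--improvement of the Bakry--\'Emery condition and Wasserstein contraction of the heat flow in $\rcd$ metric measure spaces}, Discrete Contin. Dyn. Syst. 34 (2014).

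\end{thebibliography}

\end{document}
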